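\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\E}{\mathsf E}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}
\title[Subgroups determined by symmetric ideals]
{A uniform exponent for the subgroups determined by symmetric ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For arbitrary normal subgroups $R_1,\dots,R_n$ of an arbitrary group, the
subgroup determined by the symmetric product of the corresponding ideals of the
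integral group ring is shown to have finite exponent modulo the symmetric
commutator subgroup, with a bound depending only on $n$. For the classical
$n$th dimension quotient, Sj\"ogren's bound is lowered to $\lcm(1,\dots,n-2)$.
The variant with products of intersections, which has exponent at most two for
three subgroups, can have elements of infinite order for every $n\geq4$.
\end{abstract}
\maketitle

\section{Introduction}

This paper identifies, up to a bounded exponent, the subgroups determined by
symmetric products of ideals in integral group rings.

Let $G$ be a group and $\Delta(G)$ the augmentation ideal of $\Z[G]$. A
two-sided ideal $I$ determines the normal subgroup $D(G;I)=G\cap(1+I)$. For
normal subgroups $R_1,\dots,R_n$ of $G$, put $\br_i=(R_i-1)\Z[G]$ and
$$
(\br_1\dots\br_n)_S=\sum_{\sigma\in\Sigma_n}\br_{\sigma_1}\cdots\br_{\sigma_n},
\qquad
[R_1,\dots,R_n]_S=\prod_{\sigma\in\Sigma_n}
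[\dots[R_{\sigma_1},R_{\sigma_2}],\dots,R_{\sigma_n}],
$$
with $[R_1]_S=R_1$. Mikhailov, Passi and Wu \cite{MPW} raised, for free $G$, the
problem of identifying $D(G;(\br_1\dots\br_n)_S)$, and so of understanding the
quotient
\begin{equation}\label{quot}
\frac{D(G;(\br_1\dots\br_n)_S)}{[R_1,\dots,R_n]_S}.
\end{equation}
They solved it for one family. If
$G=\langle x_1,\dots,x_n\mid x_1\cdots x_n\rangle$, $R_i=\langle x_i\rangle^G$ and
$n\geq4$, then \eqref{quot} is the finite group $\pi_n(S^2)$
\cite[Theorem 3.1]{MPW}. Bartholdi and Mikhailov \cite{BM} used this family to
produce $p$-torsion in dimension quotients for every prime $p$.

The closest earlier results valid for all groups are the following.
\begin{quote}
(1) For $n=2$ the quotient \eqref{quot} is trivial (Bergman and Dicks
\cite{BD}; see also \cite{IMW}).

\smallskip\noindent
(2) If every $R_i$ equals $G$, then \eqref{quot} is the dimension quotient
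$D_n(G)/\gamma_n(G)$. By Sj\"ogren's theorem (\cite{Sj}; see \cite{Gupta}) its
exponent divides $\prod_{k=1}^{n-2}b_k^{\binom{n-2}{k}}$, where
$b_k=\lcm(1,\dots,k)$.

\smallskip\noindent
(3) Let $\|R_1,\dots,R_n\|=\prod[\bigcap_{i\in A}R_i,\bigcap_{j\notin A}R_j]$ and
$\|\br_1,\dots,\br_n\|=\sum(\bigcap_{i\in A}\br_i)(\bigcap_{j\notin A}\br_j)$, where
$A$ runs over the nonempty proper subsets of $[n]=\{1,\dots,n\}$. Ivanov,
Mikhailov and Wu \cite{IMW} proved that
$D(G;\|\br_1,\br_2,\br_3\|)/\|R_1,R_2,R_3\|$ has exponent at most two.
\end{quote}

Our main result, Theorem \ref{main}, makes no assumption on $n$, $G$ or the
$R_i$. \emph{There is an explicit integer $M_n\geq1$, depending only on $n$, such
that}
$$
g\in D(G;(\br_1\dots\br_n)_S)\ \Longrightarrow\ g^{M_n}\in[R_1,\dots,R_n]_S .
$$
With rational coefficients this gives an exact solution of the identification
problem (Corollary \ref{rational}). The constant $M_n$ is very large, and we do
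not claim that it is sharp. In case (2) the method gives much more
(Theorem \ref{classical}): \emph{the exponent of $D_n(G)/\gamma_n(G)$ divides
$b_{n-2}$.} This replaces Sj\"ogren's doubly exponential bound by an exponential
one. For $n=4,5$ it gives the bounds $2$ and $6$ of Passi \cite{Passi} and Tahara
\cite{Tahara}. Finally, we show that (3) has no analogue for $n\geq4$, whatever
exponent is allowed (Theorem \ref{counter}).

The main idea is to convert a linear combination of group elements into a word
by applying the logarithm term by term and then exponentiating. This is possible
only modulo a term of the lower central series, whereas $G/[R_1,\dots,R_n]_S$ need
not be nilpotent, or even residually nilpotent. We therefore perform the
conversion separately for each product of some of the normal subgroups, and patch
the results by means of a cube of free simplicial groups.

Several ingredients come from earlier work. The linearized logarithm is the first
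Eulerian idempotent (see \cite[Chapter 3]{Reut}). Cubes of quotients were applied
to questions of this kind in \cite{EM} and \cite{IMW}. The patching rests on the
connectivity theorem of Curtis \cite{Curtis}, which was applied in \cite{BM} to
the symmetric commutator subgroup of the family above. A reduction to the
abelianization akin to Proposition \ref{words}, for three factors, was found by
Bene Watts and Helton \cite{WH} in the study of XOR games.

Section 2 contains the algebraic lemmas and the bound for dimension quotients.
The patching argument and the remaining theorems are in Section 3.

\section{Technical results}

For a normal subgroup $T$ of $G$, the corresponding bold letter denotes the ideal
$\bt=(T-1)\Z[G]$. Decomposing $\Z[G]$ along the cosets of $T$, one sees that
\begin{equation}\label{restrict}
\bt^e\cap\Z[T]=\Delta(T)^e .
\end{equation}

We use the following results of Magnus and Witt \cite[Chapter 5]{MKS}. If $F$ is
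free with basis $X$, then $\Z[F]/\Delta(F)^e$ is the free associative ring on the
elements $x-1$, $x\in X$, modulo the terms of degree at least $e$. The group
$F/\gamma_e(F)$ embeds in its units. Taking leading terms identifies
$\gamma_d(F)/\gamma_{d+1}(F)$ with the group of integral Lie polynomials of degree
$d$, which is a direct summand of $F_{ab}^{\otimes d}$.

\begin{lemma}\label{basis}
Let $X_1,\dots,X_n$ be disjoint subsets of a basis of a free group $F$, and let
$R_i=\langle X_i\rangle^F$. Then $R_1\cap\dots\cap R_n=[R_1,\dots,R_n]_S$.
\end{lemma}

\begin{proof}
When the $X_i$ exhaust the basis, this is \cite[Lemma 2.2(i)]{MPW}; see also
\cite{LW}. In general, let $X_0$ be the rest of the basis. The group
$R_1\cdots R_n$ is free on the conjugates of the elements of
$X_1\sqcup\dots\sqcup X_n$ by elements of $F(X_0)$, and $R_i$ is the normal closure
in this group of the conjugates of $X_i$. So the first case applies.
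\end{proof}

\begin{lemma}\label{wordmap}
Let $\varphi_1,\dots,\varphi_k$ be endomorphisms of $G$ which map a normal
subgroup $T$ into itself. For any choice of signs, the linear extension of
$g\mapsto\varphi_1(g)^{\pm1}\cdots\varphi_k(g)^{\pm1}$ maps $\bt^e$ into $\bt^e$ for all
$e\geq1$.
\end{lemma}

\begin{proof}
The ring homomorphism $g\mapsto\varphi_1(g)\otimes\dots\otimes\varphi_k(g)$ maps $\bt$
into the kernel of $\Z[G]^{\otimes k}\to\Z[G/T]^{\otimes k}$. Hence it maps $\bt^e$
into the sum of the $\bt^{a_1}\otimes\dots\otimes\bt^{a_k}$ with $\sum a_l=e$.
Inversion preserves each $\bt^a$, and multiplication maps this sum into $\bt^e$.
\end{proof}

\begin{lemma}\label{exp}
Let $e\geq2$ and $b=b_{e-1}$. There are maps of sets
$\E_e\colon\Z[F]\to F/\gamma_e(F)$, defined for all free groups $F$ and natural for
all homomorphisms between them, such that
\begin{quote}
$(i)$ $\E_e(\xi)$ depends only on $\xi$ modulo $\Delta(F)^e$;

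\noindent$(ii)$ $\E_e(g-1)=g^b$ for $g\in F$; in particular $\E_e(0)=1$;

\noindent$(iii)$ $\E_e(\sum m_gg)\equiv\prod g^{bm_g}$ modulo $\gamma_2(F)$.
\end{quote}
\end{lemma}

\begin{proof}
Put $\Lambda=\Q\otimes\Z[F]/\Delta(F)^e$. Let $\ell\colon\Z[F]\to\Lambda$ be the linear
extension of $g\mapsto\log g=\sum_{0<j<e}(-1)^{j-1}(g-1)^j/j$. It is a rational
combination of the linear extensions of power maps, so it vanishes on
$\Delta(F)^e$ by Lemma \ref{wordmap}. We shall show that $h=\exp(b\,\ell(\xi))$
belongs to $F/\gamma_e(F)\subseteq\Lambda$. All the assertions then hold with
$\E_e(\xi)=h$.

We first show that $h$ has integer coefficients. Let $\ell_k$ be the component of
degree $k$ of $\ell(\xi)$; then $b_k\ell_k$ is integral. The element $h-1$ is the sum
of the terms
\begin{equation}\label{terms}
\frac1{r!}\,(b\ell_{k_1})\cdots(b\ell_{k_r}),\qquad r,k_1,\dots,k_r\geq1,\quad
k_1+\dots+k_r\leq e-1 .
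\end{equation}
Fix a prime $p$, and let $p^a\leq e-1<p^{a+1}$. Every factor $b\ell_k$ is integral,
and it is divisible by $p$ if $k<p^a$. At most $p-1$ of the $k_i$ are $\geq p^a$.
If $r<p$, then $r!$ is prime to $p$. If $r\geq p$, then the product of the factors
is divisible by $p^{r-p+1}$, and
$$
v_p(r!)\leq\frac{r-1}{p-1}\leq r-p+1 .
$$
Thus \eqref{terms} is $p$-integral for every $p$.

Let $\mathfrak L\subseteq\Lambda$ be the rational Lie algebra generated by the
logarithms of the basis elements of $F$. By the Campbell--Hausdorff formula,
$\exp\mathfrak L$ is a group containing $F/\gamma_e(F)$. Hence
$\ell(\xi)\in\mathfrak L$ and $h\in\exp\mathfrak L$. If $h\neq1$, the leading term of
$h-1$ is therefore a rational Lie polynomial, of degree $d$, say. It has integer
coefficients, so it is the leading term of $g-1$ for some $g\in\gamma_d(F)$.
Replacing $h$ by $g^{-1}h$ and repeating, we obtain $h\in F/\gamma_e(F)$.
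\end{proof}

The case in which all the normal subgroups are equal to $G$ can be treated at
once.

\begin{theorem}\label{classical}
For every group $G$ and every $n\geq3$, the exponent of $D_n(G)/\gamma_n(G)$
divides $\lcm(1,\dots,n-2)$.
\end{theorem}

\begin{proof}
Write $G=F/R$ with $F$ free, and put $c=n-1$. Since $D_n(G)\subseteq\gamma_2(G)$,
an element of $D_n(G)$ has a lift $w\in\gamma_2(F)$, and $w-1\equiv\zeta$ modulo
$\Delta(F)^n$ for some $\zeta\in\br$. Let $\widetilde F$ be the free product of $F$
with the free group on the set $R$. Let $\varphi,\kappa\colon\widetilde F\to F$ be
the retractions which send each new letter $r$ to $r$ and to $1$, respectively.
Then $\varphi(\ker\kappa)=R$, and there is $\xi=\sum m_gg\in\Z[\widetilde F]$ with
$\varphi(\xi)=\zeta$ and $\kappa(\xi)=0$. By naturality, $\E_e(\xi)$ has a
representative in $\ker\kappa$ for every $e\geq 2$. Taking $e=n$ and applying
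$\varphi$, we get $w^{b_c}\in R\gamma_n(F)$. This proves the theorem unless $c$ is a
prime power, because otherwise $b_c=b_{c-1}$.

Let now $c=p^a$, $d=c/p$ and $b=b_{c-1}$. Consider $h=\exp(b\,\ell(\xi))$ in
$\Q\otimes\Z[\widetilde F]/\Delta(\widetilde F)^{c+1}$. If $h_0\in\ker\kappa$
represents $\E_c(\xi)$, then
$$
h=h_0+\theta=h_0(1+\theta),\qquad\theta\in\Q\otimes\widetilde F_{ab}^{\otimes c},
\qquad\kappa(\theta)=0 .
$$
Put $\tau_k=\sum m_g\bar g^{\otimes k}$, where $\bar g$ is the class of $g$ in
$\widetilde F_{ab}$. We claim that $\theta-\tau$ is integral for some
$\tau\in\Q\tau_c+\Q\tau_d^{\,p}$.

At primes other than $p$, the element $\theta$ is integral by the argument in
Lemma \ref{exp}, since $b_c=pb$. At $p$, consider the terms \eqref{terms} of total
degree $c$. The factor $b\ell_k$ is integral for $k<c$ and divisible by $p$ for
$k<d$. So the same estimate applies to all these terms except $b\ell_c$ and
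$(b\ell_d)^p/p!$. Now $\ell_1=\tau_1$, and $b_{k-1}(\ell_k-(-1)^{k-1}\tau_k/k)$ is
integral for $k\geq2$. Thus $b\ell_c$ is integral modulo $\Q\tau_c$. Also
$b\ell_d\equiv\pm(b/d)\tau_d$ modulo $p$, so $(b\ell_d)^p/p!$ is $p$-integral modulo
$\Q\tau_d^{\,p}$. Since $\Q=\Z[1/p]+\Z_{(p)}$, the two coefficients of $\tau$ may be
chosen in $\Z[1/p]$, and the claim follows.

We have $\kappa(\tau_k)=0$. We also have $\varphi(\tau_k)=0$ for $1\leq k\leq c$, since
the linear extension of $g\mapsto\bar g^{\otimes k}$ to $\Z[F]$ vanishes on
$\Delta(F)^{k+1}$ and on $w-1$. As $\varphi(h)=w^b$, the element
$u=\varphi(h_0)^{-1}w^b$ lies in $\gamma_c(F)$, and its class in
$\gamma_c(F)/\gamma_{c+1}(F)\subseteq F_{ab}^{\otimes c}$ is
$\varphi(\theta)=\varphi(\theta-\tau)$. The maps $\varphi$ and $\kappa$ agree modulo $R$,
and $\theta-\tau$ is integral. So the image of this class in $G_{ab}^{\otimes c}$
equals that of $\kappa(\theta-\tau)=0$.

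Every Lie ring embeds in its universal enveloping ring \cite{Higgins}. In
particular, the free Lie ring on the abelian group $G_{ab}$ embeds in the tensor
ring of $G_{ab}$. The class of $u$ therefore lies in the Lie ideal generated by
the image of $R$ in $F_{ab}$. Hence $u\in R\gamma_n(F)$, and so
$w^b\in R\gamma_n(F)$.
\end{proof}

For the general case we fix the following notation. Let $Y$ be a set with
equivalence relations $\sim_1,\dots,\sim_m$, and let $\Phi=F(Y)$. For a nonempty
subset $A\subseteq[m]$, let $Y_A$ be the quotient of $Y$ by the equivalence
relation generated by the $\sim_i$, $i\in A$. Put
$$
S_A=\ker(\Phi\to F(Y_A)),\qquad K_A=\ker(\Z[Y]\to\Z[Y_A]),
$$
and abbreviate $S_{\{i\}},K_{\{i\}}$ to $S_i,K_i$. Then $S_A=\prod_{i\in A}S_i$. We
regard the free abelian group $\Z[Y]$ both as $\Phi_{ab}$ and as an additive
subgroup of $\Z[\Phi]$. The ideal $\bs_A$ is generated by $K_A$.

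Choose a representative of each class in $Y_A$, and let $\sigma_A$ be the
endomorphism of $\Phi$ which sends each letter to its representative. It is a
retraction with kernel $S_A$. Define a linear map
$$
\rho_A\colon\Z[\Phi]\to\Z[S_A],\qquad\rho_A(g)=g\,\sigma_A(g)^{-1}\quad(g\in\Phi).
$$
A normal subgroup $T$ which contains $S_A$, or is contained in $S_A$, is
$\sigma_A$-invariant. For such $T$, Lemma \ref{wordmap} gives
\begin{equation}\label{rho}
\rho_A(\bt^e)\subseteq\bt^e .
\end{equation}

\begin{lemma}\label{local}
Let $A$ be a nonempty proper subset of $[m]$ and let $e\geq2$. Suppose that
$W\in S_i\gamma_e(S_AS_j)$ for all $i\in A$ and $j\notin A$. Then $W^{b_{e-1}}=uv$,
where
$$
u\in\bigcap_{i\in A}S_i\gamma_e(S_A),\qquad v\in\bigcap_{j\notin A}\gamma_e(S_AS_j).
$$
\end{lemma}

\begin{proof}
We omit the subscript $A$ and put $T_j=SS_j$. Throughout, $i$ runs over $A$ and
$j$ over its complement. We first prove that
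\begin{equation}\label{distr}
\bigcap_{i,j}(\bs_i+\bt_j^e)=\bigcap_i(\bs_i+\bs^e)+\bigcap_j\bt_j^e .
\end{equation}
Both sides contain $\bs^e$. Let $\Pi=\sigma(\Phi)$, and let $C$ be the free product
of the ring $\Z[\Pi]$ with the tensor ring of $K$, graded by the number of factors
from $K$. The group $K$ has the basis $\{y-\sigma(y):y\in Y,\ y\neq\sigma(y)\}$. The
natural map $C/C_{\geq e}\to\Z[\Phi]/\bs^e$ is an isomorphism: its inverse sends
$y\in Y$ to the unit $\sigma(y)+(y-\sigma(y))$.

Fix $d<e$ and write $C_d\cong U\otimes V$, where $U=\Z[\Pi]^{\otimes(d+1)}$ and
$V=K^{\otimes d}$. The ideal $\bs_i$ is generated by $K_i$. The ideal $\bt_j$ is
generated by $K$ and $\bp_j=((T_j\cap\Pi)-1)\Z[\Pi]$. So the images of $\bs_i$ and
$\bt_j^e$ in $C/C_{\geq e}$ are graded. Their components of degree $d$ are
$U\otimes V_i$ and $U_j\otimes V$, where
$$
V_i=\ker\bigl(K^{\otimes d}\to(K/K_i)^{\otimes d}\bigr),\qquad
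U_j=\sum_{a_0+\dots+a_d=e-d}\bp_j^{a_0}\otimes\dots\otimes\bp_j^{a_d}.
$$
The group $V/V_i$ is torsion-free, since $K/K_i$ embeds in $\Z[Y_{\{i\}}]$. The group
$T_j\cap\Pi$ is free, so every $\bp_j^a/\bp_j^{a+1}$ is free abelian, and $U/U_j$ is
torsion-free as well. Torsion-free abelian groups are flat, and therefore the map
$$
\Bigl(U\big/\bigcap_jU_j\Bigr)\otimes\Bigl(V\big/\bigcap_iV_i\Bigr)\longrightarrow
\bigoplus_{i,j}(U/U_j)\otimes(V/V_i)
$$
is injective. This is \eqref{distr} in degree $d$.

By \eqref{distr}, we have $W-1=\alpha+\beta$ with
$\alpha\in\bigcap_i(\bs_i+\bs^e)$ and $\beta\in\bigcap_j\bt_j^e$. Apply Lemma
\ref{exp} to the free group $S$, and let $u\in S$ represent $\E_e(\rho(\alpha))$.

The group $S/S_i$ is free, being a subgroup of $F(Y_{\{i\}})$. By \eqref{rho} and
\eqref{restrict}, the image of $\rho(\alpha)$ in $\Z[S/S_i]$ lies in
$\Delta(S/S_i)^e$. Naturality for $S\to S/S_i$ gives $u\in S_i\gamma_e(S)$.

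Similarly $\rho(\beta)\in\Delta(T_j)^e$, and naturality for $S\to T_j$ gives
$$
u\equiv\E_e(\rho(W)-1)\equiv(W\sigma(W)^{-1})^{b_{e-1}}\pmod{\gamma_e(T_j)}.
$$
Since $\sigma$ kills $S_i$ and preserves $T_j$, the hypothesis implies
$\sigma(W)\in\gamma_e(T_j)$. Thus $v=u^{-1}W^{b_{e-1}}$ lies in every $\gamma_e(T_j)$.
\end{proof}

\section{Simplicial constructions}

\subsection{A cube of free simplicial groups}
A simplicial group is called free if its terms are free groups with bases which
are stable under the degeneracies. The theorem of Curtis \cite{Curtis} states
that, if $H$ is a connected free simplicial group, then $\gamma_e(H)$ is
$\lceil\log_2e\rceil$-connected. We use it to decompose the element $v$ of Lemma
\ref{local}.

\begin{lemma}\label{glue}
Let $R_1,\dots,R_k$ be normal subgroups of a free group $F$, not necessarily
distinct. If $1\leq a<k$ and $e\geq2^k$, then
$$
\bigcap_{i\leq a<j}\gamma_e(R_iR_j)\subseteq[R_1,\dots,R_a]_S\,[R_{a+1},\dots,R_k]_S .
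$$
\end{lemma}

\begin{proof}
Let $J$ be a wedge of simplicial intervals, one for each pair $t=(i,r)$ with
$i\in[k]$ and $r\in R_i$. Each interval is based at one end, and $x_t$ denotes its
other end. Let $P=F*F(J)$, where $F$ is a constant simplicial group and $F(J)$ is
Milnor's construction, that is, $F(J)_q$ is free on $J_q\setminus*$. Then
$\pi_0P=F$, and each $x_t$ maps to $1$ in this group.

In every dimension, replace the (degenerate) basis element $x_t$ by
$u_t=x_t^{-1}r$. The new bases are again stable under the degeneracies. Let $P^i$
be the normal simplicial subgroup generated by the $u_{(i,r)}$, $r\in R_i$. The
image of $P^i_0$ in $\pi_0P$ is $R_i$. For $A\subseteq[k]$ put
$$
X_A=P\Big/\prod_{i\in A}P^i .
$$
This is a free simplicial group containing $F$. In each dimension, $P\to X_A$ may
be identified with $\prod_{i\in A}p_i$, where the $p_i$ are the commuting idempotent
endomorphisms which kill the $u_{(i,r)}$ and fix the rest of the basis.

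For $A\subseteq B\subseteq[k]$, the homomorphism
\begin{equation}\label{match}
X_A\longrightarrow\lim_{A\subsetneq A'\subseteq B}X_{A'}
\end{equation}
is surjective in each dimension. Indeed, an element of the limit is a family
$y_i\in p_i(X_A)$, $i\in B\setminus A$, with $p_jy_i=p_iy_j$. Start with $y=1$, and
for each $i$ in turn replace $y$ by $y\,p_i(y)^{-1}y_i$. This step achieves
$p_iy=y_i$ and preserves the equalities achieved earlier.

Let $B$ be nonempty. Taking $A=\emptyset$ in \eqref{match} and using Lemma
\ref{basis} in $P_0$, we get
\begin{equation}\label{pizero}
\pi_0\Bigl(\lim_{\emptyset\neq A\subseteq B}X_A\Bigr)
=\pi_0\Bigl(P\Big/\bigcap_{i\in B}P^i\Bigr)=F/[R_i:i\in B]_S .
\end{equation}
Surjections of simplicial groups are Kan fibrations. So \eqref{match} shows that
the diagram $X$, restricted to the nonempty subsets of $B$, is Reedy fibrant. The
indexing poset is here an inverse category, so every diagram of simplicial sets
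on it is Reedy cofibrant \cite[Chapter 15]{Hir}. Let $\Delta[A]$ be the standard
simplex with vertex set $A$. The objectwise weak equivalence $\Delta[-]\to*$
therefore induces a weak equivalence
$$
\lim_{\emptyset\neq A\subseteq B}X_A=\mathrm{Map}_B(*,X)\longrightarrow
\mathrm{Map}_B(\Delta[-],X)
$$
of spaces of natural transformations. It is compatible with restriction to
smaller sets $B$. By \eqref{pizero}, a compatible family of maps
$z_A\colon\Delta[A]\to X_A$, $\emptyset\neq A\subseteq[k]$, thus determines an
element $x\in F$ modulo $[R_1,\dots,R_k]_S$ with the following property:
\begin{equation}\label{const}
\text{if $z_A$ is constant at $g\in F$ for all $A\subseteq B$, then }
x\equiv g\bmod[R_i:i\in B]_S .
\end{equation}

Let $X_A^0$ be the identity component of $X_A$. It contains $R_i$ for $i\in A$. It
is a free simplicial group. Indeed, a Schreier transversal for it in dimension
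zero gives, by degeneracy, a Schreier transversal in every dimension, and the
resulting Schreier bases are stable under the degeneracies. By Curtis's theorem,
$\Gamma_A=\gamma_e(X_A^0)$ is $k$-connected. The map $X_A\to X_{A'}$ takes $\Gamma_A$
into $\Gamma_{A'}$.

Now let $v$ belong to the left-hand side of the asserted inclusion. Take $z_A$
constant at $v$ for $A\subseteq\{1,\dots,a\}$, and constant at $1$ for
$A\subseteq\{a+1,\dots,k\}$. For every other $A$ we have $v\in\Gamma_A$, and we
define $z_A\colon\Delta[A]\to\Gamma_A$ by induction on $|A|$. The maps already
defined give a map $\partial\Delta[A]\to\Gamma_A$, and it extends because $\Gamma_A$
is a $k$-connected Kan complex. By \eqref{const}, the resulting $x$ satisfies
$vx^{-1}\in[R_1,\dots,R_a]_S$ and $x\in[R_{a+1},\dots,R_k]_S$.
\end{proof}

We return to the notation introduced before Lemma \ref{local}. For $m\geq2$ put
$$
c_1=2,\qquad c_{k+1}=2^{mc_k},\qquad N_m=b_{c_m-1}\prod_{k=2}^mb_{c_k-1}.
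$$

\begin{prop}\label{words}
For every $\eta\in K_1\cap\dots\cap K_m$ there is a word $W\in S_1\cap\dots\cap S_m$
whose image in $\Phi_{ab}=\Z[Y]$ is $N_m\eta$.
\end{prop}

\begin{proof}
For $k=m,m-1,\dots,1$ we construct a word $W_k$ such that
\begin{equation}\label{ind}
W_k\in S_i\gamma_{c_k}(S_B)\quad\text{whenever $i\in B\subseteq[m]$ and $|B|\geq k$}.
\end{equation}

Let $W_m\in S_{[m]}$ represent $\E_{c_m}(\rho_{[m]}(\eta))$. Since $\eta\in\bs_i$, the
element $\rho_{[m]}(\eta)$ vanishes in the group ring of the free group
$S_{[m]}/S_i$, by \eqref{rho}. So \eqref{ind} holds for $k=m$ by naturality. By
Lemma \ref{exp}(iii), the image of $W_m$ in $\Z[Y]$ is
$b_{c_m-1}(\eta-\sigma_{[m]}\eta)=b_{c_m-1}\eta$.

Suppose that $W_{k+1}$ has been constructed, and put $c=c_k$, $e=c_{k+1}$,
$b=b_{e-1}$. For every $A$ with $|A|=k$, Lemma \ref{local} gives a factorization
$W_{k+1}^b=u_Av_A$. Apply Lemma \ref{glue} to $v_A$, taking for the first list $c$
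copies of $S_A$, and for the second list $c$ copies of each $S_j$, $j\notin A$.
There are at most $mc$ subgroups in all, and $e=2^{mc}$. An iterated commutator of
normal subgroups in which $T$ occurs $c$ times lies in $\gamma_c(T)$. Hence
$$
v_A=v_A'\delta_A,\qquad v'_A\in\gamma_c(S_A),\qquad
\delta_A\in\bigcap_{j\notin A}\gamma_c(S_j).
$$
Put $W_k=W_{k+1}^b\prod_{|A|=k}\delta_A^{-1}$, with the factors in any order.

Let $i\in B$ and $|B|\geq k$. If $|A|=k$ and $A\neq B$, then $B$ contains some
$j\notin A$, and so $\delta_A\in\gamma_c(S_B)$. Modulo $S_i\gamma_c(S_B)$ we therefore
have $W_k\equiv W_{k+1}^b\equiv1$ if $|B|>k$, and $W_k\equiv u_Bv_B'\equiv1$ if
$|B|=k$. This proves \eqref{ind}. Since $c\geq2$, the words $W_k$ and $W_{k+1}^b$
have the same image in $\Z[Y]$.

Finally, \eqref{ind} with $B=\{i\}$ says that $W_1\in S_i$. So $W=W_1$ is as
required.
\end{proof}

\subsection{Symmetric ideals}
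Put $M_1=1$ and $M_n=M_{n-1}N_{n+1}$ for $n\geq2$. We first prove a statement
about intersections of ideals.

\begin{theorem}\label{inter}
Let $R_0,R_1,\dots,R_n$ be normal subgroups of a group $G$. If
$w\in D(G;\br_0+(\br_1\cap\dots\cap\br_n))$, then
$w^{M_n}\in R_0(R_1\cap\dots\cap R_n)$.
\end{theorem}

\begin{proof}
For $n=1$, the ideal $\br_0+\br_1$ is the kernel of $\Z[G]\to\Z[G/R_0R_1]$, and the
assertion is clear. Let $n\geq2$. The element $w$ lies in $H=R_0R_1\cdots R_n$, and
each $\br_i$ is the direct sum of the translates of $(R_i-1)\Z[H]$ by a transversal
of $H$. So we may assume that $G=H$.

Put $z=w^{M_{n-1}}$ and $\bar G=G/R_0(R_1\cap\dots\cap R_n)$. By induction,
$z\in R_0\bigcap_{i\in[n]\setminus\{k\}}R_i$ for each $k\in[n]$. Hence its image
$\bar z$ commutes with the image of every $R_k$, and $Z=\langle\bar z\rangle$ is
central in $\bar G$. Since $z-1\in\br_0+(\br_1\cap\dots\cap\br_n)$, there is
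$\eta=\sum\eta_yy\in\br_1\cap\dots\cap\br_n$ whose image in $\Z[\bar G]$ is $\bar z-1$.

Let $Y$ be the underlying set of $G$. For $i\in[n]$, let $\sim_i$ be congruence
modulo $R_i$, and let $\sim_{n+1}$ be equality of images in $\bar G/Z$. Then
$\eta\in K_1\cap\dots\cap K_{n+1}$. Let $W\in F(Y)$ be the word given by Proposition
\ref{words}, and let $\mu\colon F(Y)\to G\to\bar G$ be evaluation. The value of $W$
in $G$ lies in $R_1\cap\dots\cap R_n$, and so $\mu(W)=1$.

We compute $\mu(W)$ in a second way. Choose a transversal of $Z$ in $\bar G$
containing $1$. For $y\in Y$ write $\bar y=\chi(y)s(y)$, with $\chi(y)\in Z$ and $s(y)$
in the transversal. Extend $\chi$ and $s$ to homomorphisms $F(Y)\to Z$ and
$F(Y)\to\bar G$. Since $Z$ is central, $\mu(W)=\chi(W)s(W)$. The homomorphism $s$
factors through $F(Y_{\{n+1\}})$, so $s(W)=1$. The element $\chi(y)$ depends only on
$\bar y$, and $Z$ is abelian. Therefore
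$$
1=\mu(W)=\chi(W)=\prod_y\chi(y)^{N_{n+1}\eta_y}
=\bigl(\chi(z)\chi(1_G)^{-1}\bigr)^{N_{n+1}}=\bar z^{\,N_{n+1}} .
$$
This is the assertion, because $z^{N_{n+1}}=w^{M_n}$.
\end{proof}

\begin{theorem}\label{main}
Let $R_1,\dots,R_n$ be normal subgroups of a group $G$. Then the exponent of
$$
D(G;(\br_1\dots\br_n)_S)\big/[R_1,\dots,R_n]_S
$$
divides $M_n$.
\end{theorem}

\begin{proof}
Let $F$ be the free group on the disjoint union $G\sqcup R_1\sqcup\dots\sqcup R_n$.
Let $Q_0$ be the kernel of the evaluation $F\to G$, and let $Q_i$ be the normal
closure of the letters from the summand $R_i$. Then $Q_i$ maps onto $R_i$, and
$(\bq_1\dots\bq_n)_S$ maps onto $(\br_1\dots\br_n)_S$. If $w\in F$ lifts an element of
$D(G;(\br_1\dots\br_n)_S)$, then
$$
w-1\in\bq_0+(\bq_1\dots\bq_n)_S\subseteq\bq_0+(\bq_1\cap\dots\cap\bq_n).
$$
By Theorem \ref{inter} and Lemma \ref{basis}, we have
$w^{M_n}\in Q_0[Q_1,\dots,Q_n]_S$. The image of this subgroup in $G$ is
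$[R_1,\dots,R_n]_S$.
\end{proof}

\begin{cor}
If $(R_1\cap\dots\cap R_n)/[R_1,\dots,R_n]_S$ has no $p$-torsion for the primes $p$
dividing $M_n$, then $D(G;(\br_1\dots\br_n)_S)=[R_1,\dots,R_n]_S$.
\end{cor}

\begin{cor}\label{rational}
The subgroup determined by the symmetric product in $\Q[G]$ is
$$
\{g\in R_1\cap\dots\cap R_n\ :\ g^k\in[R_1,\dots,R_n]_S\text{ for some }k\geq1\}.
$$
\end{cor}

\begin{proof}
Put $I=(\br_1\dots\br_n)_S$. An element $g$ of either set lies in every $R_i$, so
$(g-1)^n\in I$. If $a(g-1)\in I$ with $a\geq1$, the binomial formula gives
$g^{a\cdot n!}-1\in I$, and Theorem \ref{main} applies. Conversely, if $g^k-1\in I$,
then $g-1\in\Q I$, because $1+g+\dots+g^{k-1}$ is $k$ plus a nilpotent element in
$\Q[G]/\Q I$.
\end{proof}

\begin{remark}
No exponent independent of $n$ is possible in Theorem \ref{main}. For a prime $p$
and $n=2p$, the quotient can be $\pi_{2p}(S^2)$ by \cite[Theorem 3.1]{MPW}, and
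this group has $p$-torsion by a theorem of Serre. We have not determined the least
admissible exponent.
\end{remark}

\subsection{Products of intersections}
In view of \cite{IMW}, one might expect Theorem \ref{main} to hold for the
products $\|\cdot\|$ as well. It does not.

\begin{theorem}\label{counter}
Let $G$ be the free nilpotent group of class three and rank six. For every
$n\geq4$ there are normal subgroups $R_1,\dots,R_n$ of $G$ such that
$D(G;\|\br_1,\dots,\br_n\|)/\|R_1,\dots,R_n\|$ has an element of infinite order.
\end{theorem}

\begin{proof}
Let $U=\Q^3$ have basis $u_1,u_2,u_3$, and let $L$ be the free nilpotent Lie
algebra of class three on $V=U\otimes\Q^2$. Put $x_a=u_a\otimes(1,0)$ and
$y_a=u_a\otimes(0,1)$, and identify $G$ with the subgroup of $\exp L$ generated by
the $\exp x_a$ and $\exp y_a$. Choose distinct lines
$\lambda_1,\dots,\lambda_n\subset\Q^2$, the first two being the coordinate axes. Let
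$L_i$ be the ideal generated by $U\otimes\lambda_i$, and put $R_i=G\cap\exp L_i$. Then
$\log R_i$ spans $L_i$, and $R_1R_2=G$. Consider
$$
\omega=[[x_1,x_2],y_3]+[[x_2,x_3],y_1]+[[x_3,x_1],y_2]\neq0,\qquad w=\exp\omega\in G.
$$
The quotient $L/L_i$ is free nilpotent on $U$, with $x_a\mapsto\alpha_iu_a$ and
$y_a\mapsto\beta_iu_a$ for some scalars $\alpha_i,\beta_i$. By the Jacobi identity,
$\omega\in L_i$. Thus $w\in R_1\cap\dots\cap R_n$.

We first show that $w$ has infinite order modulo $\|R_1,\dots,R_n\|$. This subgroup
is contained in the exponential of the graded ideal
$\sum_A[\bigcap_{i\in A}L_i,\bigcap_{j\notin A}L_j]$. An intersection of two or more
of the $L_i$ vanishes in degree one. In degree two we have
$$
\Lambda^2V=(S^2U\otimes\Lambda^2\Q^2)\oplus(\Lambda^2U\otimes S^2\Q^2).
$$
An intersection of three or more of the $L_i$ is the first summand in this degree,
since a nonzero binary quadratic form has at most two distinct linear factors. As
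$n\geq4$, the component of degree three of the ideal is thus, as a $GL(U)$-module,
a quotient of a sum of copies of $U\otimes S^2U$. Such a module does not contain
$\Lambda^3U$, whereas $\Q\omega\cong\Lambda^3U$. So no nonzero multiple of $\omega$ lies
in the ideal.

It remains to show that a positive power of $w$ lies in
$D(G;\|\br_1,\dots,\br_n\|)$. Put $I=\br_1\cap\dots\cap\br_n$, $J=\Q I$ and
$\mathfrak a=\Q\Delta(G)$. We use two standard facts about finitely generated
nilpotent groups. The $\mathfrak a$-adic completion of $\Q[G]$ is the completed
enveloping algebra of $L$ \cite[Appendix A]{Quillen}. The ring $\Q[G]$ is
Noetherian and $\mathfrak a$ has the Artin--Rees property
\cite[Chapter 11]{Passman}; that is, the $\mathfrak a$-adic topology of a finitely
generated module induces the $\mathfrak a$-adic topology on every submodule.

Applied to $\Q[G]/J\subseteq\bigoplus_i\Q[G/R_i]$, the second fact shows that the
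closure $\widehat J$ of $J$ in the completion is the intersection of the closures
of the $\Q\br_i$. The elements $q_{ab}=x_ay_b-y_ax_b$ vanish in the enveloping
algebra of each $L/L_i$, so they lie in $\widehat J$. Expanding the brackets gives
$$
\omega=\sum_{(a,b,c)\in\Sigma_3}\operatorname{sgn}(a,b,c)\,(x_aq_{bc}+q_{ab}x_c).
$$
Hence $\omega$, and with it $w-1$, lies in the closure of
$\mathfrak aJ+J\mathfrak a$. So $w-1\in\mathfrak aJ+J\mathfrak a+\mathfrak a^k$ for all
$k$. Now $w-1\in J$, and $J\cap\mathfrak a^k\subseteq J\mathfrak a$ for large $k$.
Therefore $w-1\in\mathfrak aJ+J\mathfrak a$, and
$t(w-1)\in\Delta(G)I+I\Delta(G)$ for some integer $t\geq1$. Since
$(w-1)^2\in I\Delta(G)$ and $\Delta(G)=\br_1+\br_2$, we conclude that
\[
w^t-1\in\Delta(G)I+I\Delta(G)\subseteq\|\br_1,\dots,\br_n\|.\qedhere
\]
\end{proof}

\end{document}
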